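\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Robust and generic kinematic expansiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigue proved that a $C^1$-robustly kinematic expansive vector field without singularities, on a closed manifold of dimension at least three, is geometric expansive. We remove the hypothesis on singularities by showing that the separating vector fields with a singularity form a nowhere dense set. It follows that the robust versions of kinematic expansiveness, Komuro expansiveness, rescaling expansiveness and separation are all equivalent to being quasi-Anosov. We also prove that a $C^1$-generic vector field with any of these properties is quasi-Anosov.
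\end{abstract}
\maketitle

\section{Introduction}

The geometric Lorenz attractor illustrates our problem. It contains an equilibrium, its trajectories separate from each other, and both facts survive $C^1$ perturbations. One may try to complete it to a flow with the same features on a whole closed manifold, but there is a difficulty. The basin of the attractor carries a field of strongly contracted lines, and along the strong stable curve of the equilibrium these lines are tangent to the flow. As one goes around this curve, the plane spanned by the contracted line and the velocity turns through every position. The orbits that pass there come from outside the attractor, and one expects them to bring a direction that is contracted in the past. Somewhere this direction should fall into the turning plane, and then it separates points neither in the future nor in the past. We will see that an obstruction of this kind can be created at any singularity.

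Ma\~n\'e \cite{Ma} proved that the $C^1$-robustly expansive diffeomorphisms are the quasi-Anosov ones. Moriyasu, Sakai and Sun \cite{MSS} did the same for flows that are expansive in the sense of Bowen and Walters \cite{BW}, a definition which by itself forbids singularities. Artigue \cite{Ar} studied \emph{kinematic} expansiveness, in which two trajectories are compared at equal times, and \emph{geometric} (or Komuro \cite{K}) expansiveness, in which one of them may be reparametrized. Both notions allow singularities. The last theorem of \cite{Ar} says that a $C^1$-robustly kinematic expansive vector field on a closed manifold is geometric expansive, \emph{provided that it has no singularities}.\footnote{The preprint \cite{LOP} lists this statement as a corollary, with no mention of singularities. It is derived there from the finiteness of dynamical balls. Kinematic expansiveness does not imply this finiteness, because these balls contain orbit arcs, so that argument does not cover the singular case.}

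In the presence of singularities, much is known about the recurrent part of the dynamics. Multisingular hyperbolic sets are rescaling expansive, by Wen and Wen \cite{WW}, and robustly Komuro expansive, by Pacifico, Yang, Yang and Zheng \cite{PYYZ}. Generic converses hold for isolated chain transitive sets. Moreover, an open and dense set of star vector fields are robustly Komuro expansive on their chain recurrent sets \cite{PYYZ}. So an obstruction on the whole manifold has to be found among the wandering orbits.

One may also replace robustness by genericity. Arbieto \cite{Arb} for diffeomorphisms, and Senos \cite{Se} for the Bowen--Walters notion, showed that $C^1$-generic expansive systems satisfy Axiom A without cycles. This is weaker than being quasi-Anosov. For surface diffeomorphisms, Artigue, Carvalho and Cueto \cite{ACC} proved that the expansive non-Anosov ones form a nowhere dense set.

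We work with \emph{rescaling separating} vector fields \cite{HW}, a class containing all the classes of expansive flows just mentioned. On a closed manifold of dimension at least three we prove the following.
\begin{enumerate}
\item[(A)] If the rescaling separating vector fields are dense in a $C^1$-open set, then every vector field of this set is nonsingular and satisfies Axiom A without cycles (Theorem \ref{thmDense}).
\item[(B)] Every $C^1$-robustly rescaling separating vector field is quasi-Anosov. In particular, Artigue's theorem holds with no hypothesis on singularities (Theorem \ref{thmRobust}).
\item[(C)] The rescaling separating vector fields that are not quasi-Anosov form a meager set (Theorem \ref{thmGeneric}). In dimension three this set is nowhere dense (Theorem \ref{thmThree}).
\end{enumerate}
We do not know whether the set in (C) is nowhere dense in higher dimensions. The absence of singularities in (B) has a counterpart in Vivier's theorem \cite{V} on robustly transitive flows.

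The contents of the remaining sections are these.

Section \ref{secSep}. We give the definitions and recall the basic facts on perturbations and trapping regions.

Section \ref{secObs}. We show that nonhyperbolic periodic orbits, and tangencies between basins, lead to open sets of vector fields that do not separate.

Section \ref{secSing}. We create such a tangency near a singularity and obtain (A). This uses the connecting lemmas and results on star flows by Gan and Wen \cite{GW} and by Shi, Gan and Wen \cite{SGW}.

Section \ref{secRob}. We deduce (B), following the scheme of \cite{Ma,MSS,Ar}.

Section \ref{secGen}. We prove (C). Tangencies are removed with a corrugation, a device taken from convex integration \cite{Gr}.

\section{Separating vector fields}\label{secSep}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq3$. Vector fields are of class $C^1$, and their space has the $C^1$ topology. A property of $X$ is \emph{robust} if it holds in a neighborhood of $X$. The flow of $X$ is denoted by $\phi$ or $\phi^X$.

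\subsection{Definitions}

\begin{df}\label{dfMain}
A vector field $X$ is:
\begin{enumerate}
\item \emph{geometric expansive} if for each $\beta>0$ there is $\delta>0$ such that $x,y$ lie on an orbit segment of diameter less than $\beta$ whenever $\sup_t\dist(\phi_{\theta(t)}x,\phi_ty)<\delta$ for some increasing homeomorphism $\theta$ of $\R$ fixing $0$;
\item \emph{kinematic expansive} if for each $\epsilon>0$ there is $\delta>0$ such that the inequality $\sup_t\dist(\phi_tx,\phi_ty)<\delta$ forces $y\in\phi_{(-\epsilon,\epsilon)}(x)$;
\item \emph{separating} if for some $\delta>0$ the same inequality forces $y\in\phi_\R(x)$;
\item \emph{rescaling separating} if there is $\delta>0$ such that $y\in\phi_\R(x)$ whenever $\dist(\phi_tx,\phi_ty)\leq\delta\|X(\phi_tx)\|$ for all $t\in\R$.
\end{enumerate}
\end{df}

Each property implies the next one, and Bowen--Walters expansiveness implies the first. Rescaling expansiveness \cite{WW} follows from (1) by \cite{RWY}, and it implies (4) by definition.

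We call $X$ \emph{quasi-Anosov} if it has no singularities and, for every $v\in T_xM\setminus\R X(x)$, the component of $D\phi_tv$ orthogonal to $X$ is unbounded for $t\in\R$. By \cite{MSS}, this is equivalent to robust Bowen--Walters expansiveness.

Let $\cS$ be the set of rescaling separating vector fields, and let $\cD$ be the interior of its closure. Thus every nonempty open subset of $\cD$ meets $\cS$. Both sets are invariant under $X\mapsto-X$. Points that are not separated will be obtained from the next estimate.

\begin{lem}\label{lemCurve}
Let $b=\max\|\nabla X\|$ and $t\in\R$. If a $C^1$ curve $c\colon[0,\ell]\to M$ satisfies $\|D\phi_tc'(r)\|\leq C\|X(\phi_tc(r))\|$ for all $r$, then
\[
\dist(\phi_tc(0),\phi_tc(\ell))\leq C\ell e^{bC\ell}\|X(\phi_tc(0))\|.
\]
\end{lem}

\begin{proof}
The Lipschitz function $g(r)=\|X(\phi_tc(r))\|$ satisfies $|g'|\leq bCg$ almost everywhere, so $g\leq e^{bC\ell}g(0)$. The length of $\phi_t\circ c$ is at most $C\int_0^\ell g$.
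\end{proof}

\subsection{Perturbations in a flow box}

A \emph{section} is a smooth compact $(n-1)$-disc $\Sigma$ transverse to $X$, together with $\tau\in(0,1)$ such that $\Phi(y,t)=\phi_t(y)$ embeds $\Sigma\times[-\tau,\tau]$ in a coordinate ball. The following lemma goes back to \cite{PR}.

\begin{lem}\label{lemPert}
For every $C^1$ diffeomorphism $h$ of $\Sigma$, supported in its interior and $C^1$-close to the identity, there is a vector field $X^h$ such that:
\begin{enumerate}
\item $X^h\to X$ as $h\to\id$;
\item $X^h=X$ outside $\Phi(\supp h\times[\tau/3,2\tau/3])$;
\item $\phi^{X^h}_\tau(y)=\phi_\tau(h(y))$ for $y\in\Sigma$, and if $h(y)=y$ then $\phi^{X^h}_t(y)=\phi_t(y)$ for $0\leq t\leq\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth $\chi\colon\R\to[0,1]$ equal to $0$ for $t\leq\tau/3$ and to $1$ for $t\geq2\tau/3$. In the coordinate ball put
\[
\Psi(y,t)=(1-\chi(t))\Phi(y,t)+\chi(t)\Phi(h(y),t).
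\]
Since $\partial_t\Phi=X\circ\Phi$ is $C^1$, both $\Psi$ and $\partial_t\Psi$ are $C^1$. They tend to $\Phi$ and $\partial_t\Phi$ in the $C^1$ topology as $h\to\id$. So $\Psi$ is an embedding. Its image has the same boundary as that of $\Phi$, hence the two images coincide. Define $X^h=\partial_t\Psi\circ\Psi^{-1}$ on this image and $X^h=X$ elsewhere.
\end{proof}

\begin{rmk}\label{rmkCut}
Let $g$ be a $C^1$ local diffeomorphism of $\Sigma$ fixing an interior point $y$, with $\|Dg(y)-I\|<\epsilon$. Cutting off $g-\id$ at a small scale gives a map $h$ equal to $g$ near $y$, with arbitrarily small support, and with $\|h-\id\|_{C^1}\leq C\epsilon$. The constant $C$ does not depend on $g$, on $y$ or on the scale.
\end{rmk}

\subsection{Trapping regions}

A \emph{trapping region} is a compact $n$-dimensional submanifold $U$ such that $X$ points strictly inward along $\partial U$. Its attracting set and its basin are
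\[
\Lambda=\bigcap_{t\geq0}\phi_t(U),\qquad W=\bigcup_{t\geq0}\phi_{-t}(U).
\]
A section is \emph{free} if no trajectory of any vector field near $X$ meets it twice. Every small section through a point of $W\setminus\Lambda$ is free. Indeed, for all $Y$ near $X$ the holonomy of $Y$ embeds the section in $\partial U$, and trajectories meet $\partial U$ at most once. By Conley's theory \cite{Co}, this applies to every point that is not chain recurrent.

\begin{df}
A \emph{strong splitting} over a compact invariant set is a continuous invariant splitting $E\oplus E'$ of the tangent bundle of $M$ over this set, into nonzero bundles of constant dimension, such that for some $C,\kappa>0$,
\begin{equation}\label{eqDom}
\|D\phi_t|_{E(x)}\|\leq Ce^{-\kappa t}\min\{1,\|D\phi_tv\|\}
\end{equation}
for all $t\geq0$ and all unit vectors $v\in E'(x)$. A trapping region is \emph{dominated} if its attracting set has a strong splitting.
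\end{df}

We recall the standard consequences of the cone criterion; see \cite{HPS,AM}. A strong splitting extends to the maximal invariant set of a small neighborhood. A dominated trapping region remains so for every $Y$ near $X$. The bundle $E$ extends to an invariant bundle $E_Y$ over the basin $W_Y$, formed by the vectors that never enter a forward invariant open cone field around $E'$. The space $E_Y(x)$ is continuous in $(Y,x)$. Inequality \eqref{eqDom} holds for $v$ in any compact subset of $TW_Y\setminus E_Y$, with $C$ depending on this subset. In particular, given its dimension, $E_Y(x)$ is determined by the derivative of the flow along the positive orbit of $x$.

Define
\[
G=\{x\in W:X(x)\notin E(x)\},\qquad F(x)=E(x)\oplus\R X(x)\quad(x\in G).
\]
Both $G$ and $F$ are invariant, and $\{(Y,x):x\in G_Y\}$ is open. By \eqref{eqDom} applied to the vectors $X(x)$, on each compact subset of $G$ there is $C$ such that
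\begin{equation}\label{eqF}
\|D\phi_tv\|\leq C\|v\|\,\|X(\phi_tx)\|\qquad(v\in F(x),\ t\geq0).
\end{equation}

A singularity $\sigma$ is \emph{simple} if it is hyperbolic, its eigenvalues are simple, and distinct eigenvalues with the same real part are conjugate. The vector fields with only simple singularities form an open and dense set. Let $E^{ss}_\sigma$ and $E^{uu}_\sigma$ be the real invariant subspaces corresponding to the least and to the greatest real part. They have dimension one or two. If $\sigma$ is not a source, $W^{ss}(\sigma)$ denotes the strong stable manifold tangent to $E^{ss}_\sigma$. If $\sigma$ is not a sink, $W^{uu}(\sigma)$ is defined similarly.

\begin{lem}\label{lemG}
Suppose that the singularities of $X$ are simple and that a compact invariant set $\Lambda$ has a strong splitting.
\begin{enumerate}
\item If $x\in\Lambda$ is regular then $X(x)\notin E(x)$.
\item If $\sigma$ is a singularity and $p\in W^{ss}(\sigma)\setminus\{\sigma\}$ then $p\notin\Lambda$.
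\item If $\Lambda$ is the attracting set of a trapping region then $G$ is dense in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X(x)\in E(x)$ then $\|X(x)\|\leq Ce^{-\kappa t}\|X(\phi_{-t}x)\|\to0$.

(2) If $p\in\Lambda$ then $\sigma\in\Lambda$ and $E^{ss}_\sigma\subset E(\sigma)$. By (1) and \eqref{eqDom}, the direction of $X(\phi_tp)$ approaches $E'(\sigma)$ as $t\to+\infty$. This is impossible, since it approaches $E^{ss}_\sigma$.

(3) If $x\in W\setminus G$ then $\|X(\phi_tx)\|$ decays exponentially, so $\phi_tx$ tends to a singularity $\sigma\in\Lambda$. By the continuity of $E$, the rate of decay is at least that of $D\phi_t|_{E(\sigma)}$. Hence $x$ lies on the strong stable manifold tangent to $E(\sigma)$. Thus $W\setminus G$ is contained in finitely many immersed submanifolds of positive codimension.
\end{proof}

\section{Robust obstructions}\label{secObs}

Two configurations are excluded from $\cD$ in this section. For each one we find, after a perturbation, an open set of vector fields disjoint from $\cS$.

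\subsection{Periodic orbits}

\begin{prop}\label{propPer}
If $X\in\cD$ then every periodic orbit of $X$ is hyperbolic.
\end{prop}

\begin{proof}
Suppose not, and consider the return map to a small section through a nonhyperbolic periodic orbit. By Lemma \ref{lemPert} and Remark \ref{rmkCut} we may assume that near its fixed point this map is linear, of the form $R\times H$ on $\R^d\times\R^{n-1-d}$. Here $d\in\{1,2\}$, $R$ is $\pm1$ or a rational rotation, and $H$ is hyperbolic.

Choose a smooth $R$-invariant function on $\R^d$ with small support, having a nondegenerate local minimum at $0$, a nondegenerate local maximum at a point $a$, and a gradient line from $0$ to $a$. Let $g_\epsilon$ be the time $\epsilon$ map of its gradient, which commutes with $R$. For small $\epsilon>0$, a second perturbation turns the return map into $(R\circ g_\epsilon)\times H$ near the first factor. Now $(0,0)$ and $(a,0)$ lie on hyperbolic periodic orbits $\gamma_0$ and $\gamma_1$. At a point of the gradient line, the traces of $W^u(\gamma_0)$ and $W^s(\gamma_1)$ on the section are tangent to $\R^d\times E^u(H)$ and $\R^d\times E^s(H)$. So they meet transversally in a manifold of dimension $d$.

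Therefore, for every vector field of a nonempty open subset of $\cD$, the section contains a compact $C^1$ arc $c$ lying in the unstable manifold of one hyperbolic periodic orbit and in the stable manifold of another. The vectors $D\phi_tc'$ are uniformly bounded for $t\in\R$, and the speed of the flow is bounded below on the orbits through $c$. Each orbit meets $c$ in a countable set. Lemma \ref{lemCurve}, applied to short subarcs, shows that none of these vector fields belongs to $\cS$, a contradiction.
\end{proof}

\subsection{Tangencies between basins}

Let $U^+$ be a dominated trapping region of $X$ and let $U^-$ be one of $-X$. The associated objects are denoted by $\Lambda^\pm$, $W^\pm$, $E^\pm$, $G^\pm$ and $F^\pm$.

\begin{prop}\label{propTan}
If $X\in\cD$ and $x\in(G^+\cap G^-)\setminus\Lambda^+$, then
\[
F^+(x)\cap F^-(x)=\R X(x).
\]
\end{prop}

\begin{proof}
Suppose that the intersection is larger. Take a small free section $\Sigma\subset G^+\cap G^-$ through $x$. Choose coordinates $(r,y)\in\R\times\R^{n-2}$ on it with $x=0$ and $\partial_r\in F^+(x)\cap F^-(x)$. There are continuous vector fields $(1,a^\pm)$ on $\Sigma$, contained in $F^\pm$, with $a^\pm(0)=0$.

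We first make the tangency persistent. Fix a smooth compactly supported map $\psi\colon\R^{n-1}\to\R^{n-1}$ with $\psi(r,y)=(0,ry)$ on the ball of radius $2$, and put
\[
h(z)=z+\epsilon\rho\,\psi(z/\rho).
\]
Then $\|h-\id\|_{C^1}=O(\epsilon)$ uniformly for small $\rho$. Fix $\epsilon$ so small that $X^h\in\cD$, that $\Sigma$ is free for $X^h$, and that $U^\pm$ remain dominated trapping regions.

The perturbation does not change the negative orbit of $z\in\Sigma$. From time $\tau$ on, its new positive orbit is the old one of $h(z)$. So for $X^h$ we still have $\Sigma\subset G^+\cap G^-$, the bundle $F^-$ contains $(1,a^-)$, and the bundle $F^+$ contains the pull-back $h^*(1,a^+)$. On the ball of radius $2\rho$ this pull-back has the form $(1,b)$, with $b(0,y)=a^+(0,y)-\epsilon y/\rho$. Take $\rho$ so small that $|a^+-a^-|<\epsilon$ on this ball. Then $\langle a^-(0,y)-b(0,y),y\rangle>0$ for $|y|=\rho$.

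Let $Y$ be any vector field close enough to $X^h$. By the continuity of the bundles, there are continuous fields $(1,a_Y)\in F^-_Y$ and $(1,b_Y)\in F^+_Y$ on the same ball such that
\begin{equation}\label{eqOut}
\langle a_Y(0,y)-b_Y(0,y),y\rangle>0\qquad\text{for }|y|=\rho.
\end{equation}
We claim that for every small $\ell>0$ the equations $y'=a_Y(r,y)$ and $y'=b_Y(r,y)$ have solutions on $[0,\ell]$ that agree at both ends.

Take smooth maps $a_i\to a_Y$ and $b_i\to b_Y$, with uniform convergence. Let $A_i(y)$ and $B_i(y)$ be the values at $r=\ell$ of the corresponding solutions starting from $y$, where $|y|\leq\rho$. If $\ell$ is small and $i$ is large, then $(A_i-B_i)/\ell$ is uniformly close to $a_Y(0,\cdot)-b_Y(0,\cdot)$. By \eqref{eqOut} and Brouwer's theorem, $A_i-B_i$ has a zero. The claim follows from the Arzel\`a--Ascoli theorem.

We have found two distinct points of $\Sigma$ that are joined by a curve tangent to $F^+_Y$ and by a curve tangent to $F^-_Y$, both of length $O(\ell)$. They lie on different orbits because $\Sigma$ is free. Apply \eqref{eqF} and Lemma \ref{lemCurve} to the first curve for $t\geq0$ and to the second for $t\leq0$. As $\ell$ is arbitrarily small, $Y\notin\cS$. This contradicts $X^h\in\cD$.
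\end{proof}

\section{Singularities}\label{secSing}

Our next task is to produce the tangency of Proposition \ref{propTan} from a singularity. We connect its extreme invariant manifolds to the two basins and then follow the orbits that pass near it.

\subsection{Reaching a basin}

A vector field is \emph{star} if robustly all its singularities and periodic orbits are hyperbolic. We use three known results.
\begin{enumerate}
\item[(i)] \emph{The connecting lemma} \cite{Ha,WX}. Let $q$ be neither singular nor periodic and let $\cU$ be a neighborhood of $X$. There is $T>0$ such that for every neighborhood $O$ of $\phi_{[-T,T]}(q)$ there is a neighborhood $B$ of $q$ with the following property. If $x,y\notin O$, and the positive orbit of $x$ and the negative orbit of $y$ meet $B$, then $y$ is on the positive orbit of $x$ for some $Y\in\cU$ equal to $X$ outside $O$.
\item[(ii)] For a generic $X$, if $y$ is chain attainable from $x$, then for any neighborhoods of $x$ and $y$ there is an orbit segment going from the first to the second. This is the generic form of the connecting lemma for pseudo-orbits \cite{BC}; see \cite{GY,SGW} for vector fields.
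\item[(iii)] For a generic star vector field $X$, every Lyapunov stable chain class which is not a singularity or a periodic orbit is singular hyperbolic for $X$ or for $-X$ \cite{SGW}. That is, for $X$ or for $-X$ it has a strong splitting in which the area of every plane of $E'$ is exponentially expanded. If such a set contains no singularity, it is hyperbolic of saddle type.
\end{enumerate}

\begin{lem}\label{lemReach}
Let $\cU$ be a nonempty open set of star vector fields with simple singularities. Let $\sigma_Y$ be a singularity, not a sink, depending continuously on $Y\in\cU$. Then there are a nonempty open set $\cV\subset\cU$ and a set $U$ such that, for all $Y\in\cV$, $U$ is a dominated trapping region and $W^{uu}(\sigma_Y)\cap G_Y\neq\emptyset$.
\end{lem}

\begin{proof}
Take $X\in\cU$ satisfying (ii) and (iii), and a regular point $q\in W^{uu}(\sigma_X)$. By Conley's theory there is a chain class $A$, chain attainable from $q$, with a basis of neighborhoods made of trapping regions. In particular $A$ is Lyapunov stable.

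We check that $A$ has a strong splitting for $X$. If $A$ is a periodic orbit then it is attracting, and we take $E=E^s$. If $A$ is a singularity $\sigma'$ then it is a sink, and we take $E=E^{ss}_{\sigma'}$, a proper subspace because $n\geq3$. Otherwise (iii) applies, and only the alternative for $-X$ needs attention. In this case a singularity $\sigma'\in A$ would satisfy $W^{uu}(\sigma')\subset A$ by Lyapunov stability, contrary to Lemma \ref{lemG}(2) for $-X$. So $A$ is hyperbolic and we take $E=E^s$.

Hence a small trapping neighborhood $U$ of $A$ is dominated. Shrink $\cU$ around $X$ so that this holds throughout $\cU$. By (ii), $q$ lies in the closure of the basin $W$.

Suppose that $q\notin W$. Take $T$ from (i) and put $x=\phi_{-T-1}(q)$. Choose a compact $O$ disjoint from $U$ and from the closure of the negative orbit of $x$. The set $B$ meets $W$, so it meets the negative orbit of some $y\in U$. Then (i) gives $Y\in\cU$ with $x\in W^{uu}(\sigma_Y)\cap W_Y$. As genericity is no longer needed, we may rename and assume that $q\in W$.

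If $q\notin G$, then $q\notin\Lambda$ by Lemma \ref{lemG}(1), so there is a free section through $q$. By Lemma \ref{lemG}(3) there are diffeomorphisms $h$ of it, arbitrarily close to the identity, with $h(q)\in G$. For $X^h$ the point $q$ belongs to both $W^{uu}(\sigma_{X^h})$ and $G_{X^h}$.

Finally, the condition $W^{uu}(\sigma_Y)\cap G_Y\neq\emptyset$ is open, because compact parts of $W^{uu}(\sigma_Y)$ vary continuously with $Y$.
\end{proof}

\subsection{Passing near a linear saddle}

The next lemma says that a plane entering along the strongest stable direction can leave along the strongest unstable direction in nearly any position.

\begin{lem}\label{lemLin}
Let the origin be a simple saddle of the linear vector field $z\mapsto Lz$ on $\R^n$. If $E^{ss}$ and $E^{uu}$ are both two-dimensional, assume that the imaginary parts of their eigenvalues have irrational ratio. Let $p\in E^{ss}$ and $q\in E^{uu}$ be nonzero, and let $P\ni Lp$ and $Q\ni Lq$ be two-dimensional subspaces. Then there are points $z_k$, times $T_k\to+\infty$ and planes $P_k\ni Lz_k$ such that
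\[
z_k\to p,\qquad P_k\to P,\qquad e^{T_kL}z_k\to q,\qquad e^{T_kL}P_k\to Q.
\]
\end{lem}

\begin{proof}
Write $P=\operatorname{span}(Lp,v)$ and $Q=\operatorname{span}(Lq,f)$. By a diagonal argument it suffices to treat a dense set of pairs $(v,f)$. So assume that, in the spectral decomposition of $L$, the component $v_0$ of $v$ in $E^{uu}$ and the component $f_0$ of $f$ in $E^{ss}$ are nonzero. Let $\lambda<0<\lambda'$ be the least and greatest real parts of the eigenvalues. As $T\to+\infty$,
\[
e^{T(L-\lambda')}v=e^{T(L-\lambda')}v_0+o(1),\qquad
e^{-T(L-\lambda)}f=e^{-T(L-\lambda)}f_0+o(1).
\]
On $E^{uu}$ the group $e^{T(L-\lambda')}$ is trivial if the dimension is one, and is conjugate to a group of rotations if it is two. The same holds for $e^{-T(L-\lambda)}$ on $E^{ss}$. Using Kronecker's theorem when both rotate, we find $T_k\to+\infty$ and $a,b\neq0$ such that
\[
a_ke^{T_kL}v\to Lq,\qquad b_ke^{-T_kL}f\to Lp,
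\]
where $a_k=ae^{-\lambda'T_k}\to0$ and $b_k=be^{\lambda T_k}\to0$. Define $z_k$ by
\[
Lz_k=a_kv+b_ke^{-T_kL}f.
\]
Then $w_k=e^{T_kL}z_k$ satisfies $Lw_k=a_ke^{T_kL}v+b_kf$. Hence $z_k\to p$ and $w_k\to q$. The plane $P_k=\operatorname{span}(Lz_k,v)$ tends to $P$, and
\[
e^{T_kL}P_k=\operatorname{span}(Lw_k,e^{T_kL}v)=\operatorname{span}(Lw_k,f)\to Q.\qedhere
\]
\end{proof}

\subsection{Absence of singularities}

\begin{thm}\label{thmDense}
Every $X\in\cD$ is nonsingular and satisfies Axiom A without cycles. In particular, the rescaling separating vector fields with a singularity form a nowhere dense set.
\end{thm}

\begin{proof}
Suppose that some element of $\cD$ has a singularity. Perturbing it, we obtain a nonempty open subset of $\cD$ on which all singularities are simple and there is a continuously varying singularity $\sigma$. By Proposition \ref{propPer} this set consists of star vector fields. Reversing time if necessary, assume that $\sigma$ is not a source.

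Lemma \ref{lemReach} for the reversed flows gives a region $U^-$ and a smaller open set on which $W^{ss}(\sigma)$ meets $G^-$. If $\sigma$ is a saddle, a second application gives a region $U^+$ and a still smaller open set on which, in addition, $W^{uu}(\sigma)$ meets $G^+$. In the resulting open set choose $X$ with $X(z)=Lz$ in a chart centered at $\sigma$. In the saddle case choose $L$ as in Lemma \ref{lemLin}. Since $G^-$ is invariant, there is a point $p\in E^{ss}_\sigma\cap G^-$ as close to $\sigma$ as we wish. Fix a plane $P$ with $X(p)\in P\subset F^-(p)$.

\emph{Case 1: $\sigma$ is a saddle.} Take $q\in E^{uu}_\sigma\cap G^+$ close to $\sigma$, and a plane $Q$ with $X(q)\in Q\subset F^+(q)$. Let $z_k$, $T_k$ and $P_k$ be given by Lemma \ref{lemLin}. In an adapted norm the stable component of $e^{tL}z_k$ decreases and the unstable one increases, so this trajectory stays in the chart for $0\leq t\leq T_k$. Put $w_k=\phi_{T_k}(z_k)$ and $Q_k=D\phi_{T_k}P_k$.

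Fix sections $\Sigma$ through $p$ and $\Sigma'$ through $q$, with disjoint flow boxes. Sliding along the flow, assume that $z_k\in\Sigma$ and $w_k\in\Sigma'$. For large $k$ we have $z_k\in G^-$ and $w_k\in G^+$, so the whole orbit lies in $G^+\cap G^-$. Also $z_k\notin\Lambda^+$, because $p\notin\Lambda^+$ by Lemma \ref{lemG}(2). Hence this orbit meets a small neighborhood of $z_k$ in $\Sigma$ only once, and likewise for $w_k$ in $\Sigma'$.

By continuity there are planes $P_k^-\subset F^-(z_k)$ and $Q_k^+\subset F^+(w_k)$, containing the flow direction, with $P_k^-\to P$ and $Q_k^+\to Q$. Remark \ref{rmkCut} gives diffeomorphisms $h_k\to\id$ of $\Sigma$ and $h'_k\to\id$ of $\Sigma'$, supported in those small neighborhoods and fixing $z_k$ and $w_k$ respectively, such that
\[
Dh_k(P_k^-\cap T\Sigma)=P_k\cap T\Sigma,\qquad
Dh_k'(Q_k\cap T\Sigma')=Q_k^+\cap T\Sigma'.
\]
Applying Lemma \ref{lemPert} in both boxes we get vector fields $X_k\to X$. The trajectory of $z_k$ is unchanged. So is the derivative of the flow along it before $z_k$, between the two perturbations, and after the second one. Consequently, for $X_k$ we have $z_k\in(G^+\cap G^-)\setminus\Lambda^+$ and $P_k^-\subset F^+(z_k)\cap F^-(z_k)$. This contradicts Proposition \ref{propTan}.

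\emph{Case 2: $\sigma$ is a sink.} Let $U^+$ be a trapping ellipsoid in the chart, with $p$ in its interior. It is dominated, with $E^+$ constant on $U^+$ and equal to $E^{ss}_\sigma$. Write $P=\operatorname{span}(Lp,v)$ and choose $v_k\to v$ with $v_k\notin E^{ss}_\sigma$. Put $z_k=p+L^{-1}v_k/k$. Then $Lz_k\notin E^{ss}_\sigma$, so $z_k\in(G^+\cap G^-)\setminus\Lambda^+$ for large $k$. The planes
\[
P_k=\operatorname{span}(Lp,v_k)=\operatorname{span}(Lp,Lz_k)\subset F^+(z_k)
\]
tend to $P$. The perturbation $h_k$ of Case 1 now gives the same contradiction.

Thus no element of $\cD$ has singularities. By Proposition \ref{propPer} all of them are star, and nonsingular star vector fields satisfy Axiom A without cycles \cite{GW}. The last assertion holds because $\overline{\cS}\setminus\cD$ is nowhere dense.
\end{proof}

\section{Robust expansiveness}\label{secRob}

From here on we can use the theory of hyperbolic flows, for which we refer to \cite{FH,HPS}. Let $X\in\cD$. Its nonwandering set $\Omega(X)$ is hyperbolic and equals the chain recurrent set. Let $W^s(x)$ and $W^u(x)$ be the weak stable and unstable manifolds through $x\in M$, and let $F^s(x)$ and $F^u(x)$ be their tangent spaces.

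The derivatives $D\phi_t$, $t\geq0$, are uniformly bounded on $F^s$ over compact parts of $W^s(x)$. If $v\notin F^s(x)$, the component of $D\phi_tv$ orthogonal to $X$ is unbounded for $t\geq0$. The symmetric statements hold for $F^u$. So $X$ is quasi-Anosov exactly when
\[
j_X(x)=\dim\bigl(F^s(x)\cap F^u(x)\bigr)-1
\]
vanishes for all $x$. If $j_X(x)\geq1$ then $x\notin\Omega(X)$, so there is a free section $\Sigma$ through $x$. For $y\in\Sigma$ near $x$, we denote by $\Delta^s_y$ and $\Delta^u_y$ small discs centered at $y$ in the traces on $\Sigma$ of the local manifolds of $y$.

\begin{lem}\label{lemArc}
Let $X\in\cD$ and $j_X(x)\geq1$. There are diffeomorphisms $h$ of $\Sigma$, fixing $x$ and arbitrarily close to the identity, such that the stable and unstable discs of $x$ for $X^h$ share a $C^1$ arc through $x$. For these $h$ we have $X^h\notin\cS$.
\end{lem}

\begin{proof}
Choose $C^1$ arcs in $\Delta^u_x$ and $\Delta^s_x$ that are tangent at $x$. In coordinates centered at $x$ they are graphs $y=c^u(r)$ and $y=c^s(r)$ over their common tangent line. The map $g(r,y)=(r,y+c^s(r)-c^u(r))$ sends the first arc to the second, and $Dg(0)=I$. Take $h$ from Remark \ref{rmkCut}. Near $x$, the discs for $X^h$ are $\Delta^u_x$ and $h^{-1}(\Delta^s_x)$, so they share an arc. Its points lie on different orbits, and Lemma \ref{lemCurve} gives $X^h\notin\cS$.
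\end{proof}

\begin{thm}\label{thmRobust}
For a $C^1$ vector field $X$ on a closed manifold of dimension at least three, the following are equivalent:
\begin{enumerate}
\item $X$ is quasi-Anosov, and in particular has no singularities;
\item $X$ is robustly geometric expansive;
\item $X$ is robustly kinematic expansive;
\item $X$ is robustly separating;
\item $X$ is robustly rescaling expansive;
\item $X$ is robustly rescaling separating.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite{MSS}, (1) implies (2). The implications $2\to3\to4\to6$ and $2\to5\to6$ were noted after Definition \ref{dfMain}. Assume (6). Then $X\in\cD$, so Theorem \ref{thmDense} applies. Lemma \ref{lemArc} shows that $j_X$ vanishes everywhere, which gives (1).
\end{proof}

\section{Generic expansiveness}\label{secGen}

The arc of Lemma \ref{lemArc} may disappear under further perturbations, so a different argument is needed for generic vector fields. When the invariant manifolds have large dimensions, we will create persistent pairs of intersections. When they have small dimensions, we will use the separation property to remove the tangency.

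\subsection{Removing a tangency}

\begin{lem}\label{lemLoop}
For $d\geq2$ there is a smooth $1$-periodic map $\Theta$ from $\R$ to the real $d\times d$ matrices, with zero mean, such that no $\Theta(\theta)$ has an eigenvalue in $(-\infty,0]$ and $|\Theta(\theta)z|\geq|z|$ for all $\theta$ and $z$.
\end{lem}

\begin{proof}
The set $\mathcal P$ of matrices with no eigenvalue in $(-\infty,0]$ is open and star-shaped about $I$. It contains the matrices that act as
$\left(\begin{smallmatrix}a&\pm1\\ \mp1&a\end{smallmatrix}\right)$, with $a=1-d/2$,
on one coordinate plane and as the identity on the other coordinates. The average of these matrices is zero. Fix a smooth loop in $\mathcal P$ through all of them. Reparametrize it so that it spends nearly all its time at these matrices, in equal parts. This makes its mean arbitrarily small and does not change its image. Subtract the mean and multiply by a large constant.
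\end{proof}

\begin{lem}\label{lemRemove}
Let $K^s,K^u\subset\R^m$ be compact sets containing $0$. For $y\in K^s$ let $\Delta^s_y$ be an embedded $s$-disc centered at $y$, depending continuously on $y$ in the $C^1$ topology, with tangent space $N^s(y)$ at $y$. Let $\Delta^u_y$ and $N^u(y)$ be similar data of dimension $u$ over $K^u$. Suppose that
\[
s+u<m,\qquad j=\dim\bigl(N^s(0)\cap N^u(0)\bigr)\geq1,
\]
and that $\Delta^s_y\cap\Delta^u_y=\{y\}$ for all $y\in K^s\cap K^u$. Then for every small closed ball $V$ centered at $0$ there are diffeomorphisms $h$, supported in $2V$ and arbitrarily $C^1$-close to the identity, such that
\[
\dim\bigl(Dh(y)N^u(y)\cap N^s(h(y))\bigr)<j
\]
whenever $y\in V\cap K^u$ and $h(y)\in K^s$.
\end{lem}

\begin{proof}
Put $d=m-s-u+j\geq2$. Choose linear coordinates
\[
\R^m=\R\times\R^{s-1}\times\R^{u-j}\times\R^d
\]
in which the first two factors span $N^s(0)$, and the first and third factors lie in $N^u(0)$. We identify $\R^d$ with the last factor. Let $K=V\cap K^s\cap K^u$, with $V$ small.

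\emph{Step 1: a map that detects the tangency.} For $y\in K$, parametrize $\Delta^s_y$ as a graph $\beta_y(b)$ over $N^s(0)$, with $\beta_y(0)=y$. Write $\Delta^u_y$ as an orthogonal graph over $N^u(0)$ and restrict it to the first and third factors. This gives a map $\alpha_y(r,a)\in\Delta^u_y$, with $\alpha_y(0,0)=y$, such that the first coordinate of $\alpha_y(r,a)-y$ is $r$. Put $v(y)=\partial_r\alpha_y(0,0)$ and let $N'(y)$ be the image of $\partial_a\alpha_y(0,0)$. Since $V$ is small,
\begin{equation}\label{eqSum}
\R^m=N'(y)\oplus N^s(y)\oplus\R^d.
\end{equation}
By the implicit function theorem, the equation
\[
\alpha_y(r,a)=\beta_y(b)+w,\qquad w\in\R^d,
\]
determines $a$, $b$ and $w=w_y(r)$ as $C^1$ functions of $r\in[-r_0,r_0]$. They vanish at $r=0$ and depend continuously on $y\in K$ in the $C^1$ topology. As the two discs meet only at $y$, we have $w_y(r)\neq0$ for $r\neq0$. Therefore
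\[
\mu(y)=w_y'(0)=\lim_{r\to0}w_y(r)/r
\]
is a uniform limit of continuous maps from $K$ to $\R^d\setminus\{0\}$.

Differentiating the equation shows that $\mu(y)$ is the component of $v(y)$ in $\R^d$ for the splitting \eqref{eqSum}. For $c\in\R^d$ let $A_c(z)=z+z_1c$, where $z_1$ is the first coordinate. This linear isomorphism fixes $N'(y)$ and sends $v(y)$ to $v(y)+c$. If $\mu(y)+c\neq0$, then $A_cN^u(y)+N^s(y)$ has dimension at least $s+u-j+1$. Hence
\begin{equation}\label{eqRank}
\mu(y)+c\neq0\quad\Longrightarrow\quad\dim\bigl(A_cN^u(y)\cap N^s(y)\bigr)<j.
\end{equation}

\emph{Step 2: small loops avoiding zero.} Fix $\epsilon>0$ and take a continuous nowhere zero map on $K$ within $\epsilon/4$ of $\mu$. Interpolate linearly between this map and $\mu$ on the set where $\epsilon/2\leq|\mu|\leq\epsilon$, and normalize. We get a continuous map $\nu$ from $K$ to the unit sphere of $\R^d$ with $\nu=\mu/|\mu|$ wherever $|\mu|\geq\epsilon$. With $\Theta$ from Lemma \ref{lemLoop},
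\begin{equation}\label{eqLoop}
\mu(y)+\epsilon\,\Theta(\theta)\nu(y)\neq0\qquad(y\in K,\ \theta\in\R).
\end{equation}
Indeed, where $|\mu|<\epsilon$ the second term is longer than the first. Elsewhere, a zero would make $-|\mu(y)|/\epsilon$ an eigenvalue of $\Theta(\theta)$. By compactness we may replace $\nu$ by a smooth map $\R^m\to\R^d$, supported in $2V$ and bounded by $2$, for which \eqref{eqLoop} still holds.

\emph{Step 3: the corrugation.} Let $\Xi$ be a primitive of $\Theta$. It is periodic because $\Theta$ has zero mean. Define
\[
h_k(y)=y+\frac{\epsilon}{k}\,\Xi(ky_1)\nu(y).
\]
Then $h_k\to\id$ uniformly, and $Dh_k(y)=A_{\epsilon\Theta(ky_1)\nu(y)}+O(1/k)$. So for large $k$ we have $\|h_k-\id\|_{C^1}\leq C\epsilon$, with $C$ independent of $\epsilon$.

Suppose that, for infinitely many $k$, the conclusion fails for $h_k$ at a point $y^k$. Along a subsequence, $y^k\to y$ and $ky^k_1\to\theta$ modulo $1$. Then $y\in K$, and in the limit
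\[
\dim\bigl(A_{\epsilon\Theta(\theta)\nu(y)}N^u(y)\cap N^s(y)\bigr)\geq j.
\]
This contradicts \eqref{eqRank} and \eqref{eqLoop}.
\end{proof}

\subsection{Generic vector fields}

\begin{thm}\label{thmGeneric}
On a closed manifold of dimension at least three there is a residual set of $C^1$ vector fields in which every rescaling separating vector field is quasi-Anosov. In particular, kinematic and geometric expansiveness are generically equivalent.
\end{thm}

\begin{proof}
Since there are no cycles, $\cD$ is a countable union of open sets $\cV$ of the following kind. There is a compact set $O$, containing $\Omega(Y)$ in its interior for all $Y\in\cV$, such that the stable manifold theorem applies uniformly to the half-orbits contained in $O$. For integers $k\geq1$ put
\[
K^s_k(Y)=\{x:\phi^Y_t(x)\in O\text{ for all }t\geq k\},
\]
and define $K^u_k(Y)$ with $t\leq-k$. Every point belongs to both sets for large $k$. The set of pairs $(Y,x)$ with $x\in K^s_k(Y)$ is closed in $\cV\times M$. On it the local stable manifolds vary continuously in the $C^1$ topology, and the bounds for $D\phi_t^Y$ along them are locally uniform. The same holds for unstable manifolds.

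Let $B$ range over the closures of the members of a countable basis of $M$. For $j\geq1$ let $\mathcal T(k,j,B)$ be the set of those $Y\in\cV$ with $j_Y(x)\geq j$ for some $x\in B\cap K^s_k(Y)\cap K^u_k(Y)$. It is closed in $\cV$. Let $\mathcal N_i$ be the interior of the set of vector fields for which condition (4) of Definition \ref{dfMain} fails with $\delta=1/i$. Discard the set $\overline{\cS}\setminus\cD$, the boundaries of the sets $\mathcal N_i$, and the relative boundaries of all the sets $\mathcal T(k,j,B)$. What remains is residual.

Let $X\in\cS$ belong to this residual set. Then $X$ lies in some $\cV$. Suppose that $j=j_X(x)\geq1$ for some $x$, and fix $k$ with $x\in K^s_k(X)\cap K^u_k(X)$. Identify a free section $\Sigma$ through $x$ with a neighborhood of $0$ in $\R^m$, where $m=n-1$. Let $s$ and $u$ be the dimensions of $\Delta^s_x$ and $\Delta^u_x$.

\emph{Case 1: $s+u\geq m$.} Fix $i$. By Lemma \ref{lemArc}, after an arbitrarily small perturbation the two discs share an arc through $x$. Take $x'\neq x$ on this arc, very close to $x$. Remark \ref{rmkCut}, used at $x$ and at $x'$, gives a further small perturbation for which the discs meet transversally at both points.

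Invariant manifolds of hyperbolic sets have continuations. So every nearby vector field has a stable disc and an unstable disc, $C^1$-close to the previous ones, that meet near $x$ and near $x'$. The two intersection points lie on different orbits, and they are joined by a short curve in each disc. The bounds for the derivative of the flow along the discs do not depend on $x'$. So if $x'$ is close enough to $x$, Lemma \ref{lemCurve} shows that these vector fields belong to $\mathcal N_i$. Thus $X\in\overline{\mathcal N_i}$, and therefore $X\in\mathcal N_i$. As $i$ is arbitrary, $X\notin\cS$, a contradiction.

\emph{Case 2: $s+u<m$.} Let $K^s$ and $K^u$ be the intersections of $K^s_{k+1}(X)$ and $K^u_{k+1}(X)$ with a small compact neighborhood of $x$ in $\Sigma$. Take the discs $\Delta^s_y$ and $\Delta^u_y$ of a small uniform radius. Since $X\in\cS$ and $\Sigma$ is free, Lemma \ref{lemCurve} gives $\Delta^s_y\cap\Delta^u_y=\{y\}$ for $y\in K^s\cap K^u$.

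Fix $V$ as in Lemma \ref{lemRemove}, and choose $B$ with $x\in B\subset\phi_{(-\tau/3,\tau/3)}(V)$. Then $X\in\mathcal T(k,j,B)$. Let $h$ be given by that lemma. A point of $B\cap K^s_k(X^h)\cap K^u_k(X^h)$ lies on the orbit of some $y\in V\cap K^u$ with $h(y)\in K^s$, and
\[
j_{X^h}(y)=\dim\bigl(Dh(y)N^u(y)\cap N^s(h(y))\bigr)<j.
\]
Hence $X^h\notin\mathcal T(k,j,B)$. Since $h$ is arbitrarily close to the identity, $X$ lies in the boundary of $\mathcal T(k,j,B)$, again a contradiction.

Therefore $j_X$ vanishes everywhere and $X$ is quasi-Anosov.
\end{proof}

\subsection{Dimension three}

The following result is an analogue for flows, with singularities allowed, of the theorem of \cite{ACC} quoted in the introduction.

\begin{thm}\label{thmThree}
If $n=3$ then every $X\in\cD$ is quasi-Anosov. Hence the rescaling separating vector fields that are not quasi-Anosov form a nowhere dense set.
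\end{thm}

\begin{proof}
Every attracting basic set of $Y\in\cD$ has a dominated trapping region, with $G=W$ and $F=F^s$. By Proposition \ref{propTan},
\begin{equation}\label{eqBasins}
j_Y=0\ \text{ wherever the basin of an attractor meets the basin of a repeller.}
\end{equation}
The basins of each kind have an open and dense union. So \eqref{eqBasins} excludes attracting and repelling periodic orbits, and all stable and unstable manifolds are surfaces.

Suppose that $j_X(x)=1$. Let $\Gamma$ be the basic set containing $\omega(x)$, and let $\gamma\subset\Gamma$ be a periodic orbit. We may assume that $W^u(\gamma)$ has a transverse intersection with a stable manifold contained in the basin of an attractor. This is clear if $\Gamma$ is an attractor. Otherwise $W^u(\gamma)$ contains a wandering point outside the orbit of $x$. Lemma \ref{lemPert}, on a small free section at this point, creates the intersection without changing $X$ near $\Omega(X)\cup\phi_\R(x)$. A further small perturbation gives the symmetric property for the basic set containing $\alpha(x)$.

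By the inclination lemma and the density of $W^s(\gamma)$ in $W^s(\Gamma)$, there are points $y_i^+\to x$ in the basin of an attractor with $F^s(y^+_i)\to F^s(x)$. Likewise there are points $y_i^-\to x$ in the basin of a repeller with $F^u(y_i^-)\to F^u(x)=F^s(x)$. Take these points on a free section $\Sigma$ through $x$. There are diffeomorphisms $h_i\to\id$ of $\Sigma$ sending $y_i^-$ to $y_i^+$ and $F^u(y_i^-)\cap T\Sigma$ to $F^s(y_i^+)\cap T\Sigma$. For large $i$, the vector field $X^{h_i}$ contradicts \eqref{eqBasins}.
\end{proof}

\begin{question}
For $n\geq4$, do the separating vector fields that are not quasi-Anosov form a nowhere dense set?
\end{question}

\end{document}
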